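\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\jfn}{\mathsf{j}}
\newcommand{\Ldot}{\triangleleft}
\newcommand{\Rdot}{\triangleright}
\renewcommand{\d}{\mathrm{d}}

\title[A Short Proof of the Log Log Fluctuations of the SHF]
{A Short Proof of the Log Log Fluctuations of the Stochastic Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu and Tsai showed that the logarithm of the stochastic heat flow, averaged on
scale $\varepsilon$, has Gaussian fluctuations of variance
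$\log\log\varepsilon^{-1}$. We give a short proof, which also shows that the
centering can be taken to be exactly $-\frac12\log\log\varepsilon^{-1}$.
Gaussian convexity reduces the theorem to a lower bound on the moment of order
$-1$. We obtain that bound from Jensen's inequality and a pointwise comparison
of two heat kernels.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This paper gives a short proof of the central limit theorem of Gu and Tsai
\cite{GT26} for the logarithm of the Stochastic Heat Flow (SHF) at small scales.
The SHF with coupling constant $\theta\in\R$ is a family of random positive
measures $Z_{s,t}=Z^\theta_{s,t}(\d x,\d x')$ on $\R^2\times\R^2$, indexed by
$s\le t$. It was constructed in \cite{CSZ23} and characterized by axioms in
\cite{Tsa24}. We follow the normalization of \cite{Tsa24}, and
Section~\ref{s.properties} lists the properties that we use. With
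$p(t,x):=e^{-|x|^2/2t}/2\pi t$, set
\begin{equation}
  Z_\e:=\int_{\R^4}Z^\theta_{0,1}(\d x,\d x')\,p(\e^2,x'),
  \qquad H_\e:=\log Z_\e,
  \qquad \sigma_\e^2:=\log\log\e^{-1}.
\end{equation}

\begin{thm}\label{t.main}
For every $\theta\in\R$, as $\e\to0$,
\begin{equation}
  \frac{1}{\sigma_\e}\Big(H_\e+\frac12\sigma_\e^2\Big)
  \Longrightarrow N(0,1).
\end{equation}
\end{thm}

This is \cite[Theorem~1.1]{GT26}, in a slightly stronger form. The centering
there is $-\frac{1+\alpha_\e}{2}\sigma_\e^2$ for some $\alpha_\e\to0$, and here
$\alpha_\e=0$. The proof also determines the mean and the variance up to bounded
errors.

\begin{cor}\label{c.main}
As $\e\to0$, we have $\E H_\e=-\frac12\sigma_\e^2+O(1)$ and
$\Var H_\e=\sigma_\e^2+O(1)$.
\end{cor}

\subsection{Getting around intermittency}
The second moment of $Z_\e$ is of order $\log\e^{-1}$, while its typical value
tends to zero. Approximation in $L^2$ is therefore too coarse to see typical
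values. Gu and Tsai deal with this by dividing $Z_\e$ by a product of
independent factors and bounding the ratio from both sides. They expand the
ratio exactly and sum the errors over a diverging number of scales. They then
treat the last time interval by a separate lower-tail argument, based on the
conditional Gaussian multiplicative chaos of \cite{CT25}.

We need only the easy side of such a comparison. Replacing the SHF by its mean
on a time interval amounts to a conditional expectation, so it can only decrease
$\E Z_\e^{-1}$. What remains is bounded, sample by sample, by a product of two
independent variables. The other side of the comparison follows, on all scales
at once, from convexity and the second moment. The argument uses no expansion of
a ratio, no conditional chaos, and no moment of order higher than three.

\subsection{Related literature}
The convexity in question is a theorem of Chen \cite{Che23}, whose half for
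positive exponents goes back to \cite{AC15}. The idea of applying it to the SHF
is due to Liu and Xie \cite{LX26}, and Proposition~\ref{p.convex} below is their
result, for a different test function. Their paper is the closest to this one.
For averages over balls, they determine every real moment up to a constant
factor, deduce the estimate of the mean in Corollary~\ref{c.main}, and suggest
that $\alpha_\e$ may be an artifact. In particular, the ball version of
\eqref{e.inverse} below is a case of \cite[Theorem~1.8]{LX26}. They obtain the
bounds that convexity does not give from the decomposition of \cite{GT26} and a
bootstrap argument. The decomposition and convexity are also combined in the
construction of the critical KPZ process \cite{KPZ26}.

Our contribution is the direct proof of \eqref{e.inverse} in
Section~\ref{s.inverse}, together with the observation that this one bound
yields the central limit theorem. A related use of convexity, to pass from a
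moment bound to a variance bound in a spin glass, appears in \cite{AL26}.
Separating time scales in this model goes back to \cite{CSZ17}, and
approximation by independent factors was developed in \cite{CD25}. Switching off
the noise between scales is a device used in \cite{CSZ25}. Our third moment
bound is a simple version of the diagram estimates in \cite{CSZ19,GQT21}.

\subsection{Outline of proof}\label{s.outline}
For $s,t>0$, let
\begin{equation}
  X(s,t):=\int_{\R^4}p(s,x)\,Z^\theta_{0,t}(\d x,\d x').
\end{equation}
This variable has mean one. By time reversal, $Z_\e$ has the law of $X(\e^2,1)$.
For a positive random variable $X$, write
\begin{equation}
  \phi_X(q):=\frac1q\log\E X^q\quad(q\ne0),
  \qquad \phi_X(0):=\E\log X.
\end{equation}
For a lognormal $X$ with mean one and $\Var\log X=\sigma^2$, this is the affine
function $\frac{q-1}{2}\sigma^2$. We prove the following uniform statement.
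Throughout the paper, $c_0<\infty$ is fixed, $|\theta|\le c_0$, and $c$ denotes
a positive constant that depends only on $c_0$ and may change from line to line.

\begin{thm}\label{t.uniform}
For $\e\le e^{-e}$ and $T\in[1-\e^2,1]$, the variable $X=X(\e^2,T)$ is almost
surely positive, and
\begin{equation}\label{e.uniform}
  \Big|\phi_X(q)-\frac{q-1}{2}\,\sigma_\e^2\Big|\le c,
  \qquad q\in[-1,1].
\end{equation}
\end{thm}

There are two ingredients, proven in Sections~\ref{s.inverse}
and~\ref{s.convex} respectively.

\begin{prop}\label{p.moments}
For $X$ as in Theorem~\ref{t.uniform},
\begin{align}
  \label{e.second}
  \E X^2&\le c\log\e^{-1},\\
  \label{e.inverse}
  \E X^{-1}&\ge c^{-1}\log\e^{-1}.
\end{align}
\end{prop}

\begin{prop}\label{p.convex}
For all $s,t>0$, the variable $X=X(s,t)$ is almost surely positive, and $\phi_X$
is finite and convex on $(-\infty,2]$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{t.uniform} and~\ref{t.main} and
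Corollary~\ref{c.main}]
The function $\psi(q):=\phi_X(q)-\frac{q-1}{2}\sigma_\e^2$ is convex. By
\eqref{e.inverse}, $\E X=1$, and \eqref{e.second},
\[
  \psi(-1)\le c,\qquad \psi(1)=0,\qquad \psi(2)\le c.
\]
For $q\in[-1,1]$, the first two relations give $\psi(q)\le c$, and the last two
give $\psi(q)\ge-(1-q)\psi(2)\ge-2c$. This proves \eqref{e.uniform}.

Now fix $z\in\R$ and take $q=z/\sigma_\e$, which lies in $[-1,1]$ for small
$\e$. Then
\begin{equation}\label{e.mgf}
  \log\E\exp\Big(z\,\frac{\log X+\sigma_\e^2/2}{\sigma_\e}\Big)
  =q\phi_X(q)+\frac{q\sigma_\e^2}{2}
  =\frac{z^2}{2}+\frac{z}{\sigma_\e}\,\psi\Big(\frac z{\sigma_\e}\Big)
  \longrightarrow\frac{z^2}{2}.
\end{equation}
Convergence of moment generating functions implies convergence in law, so taking
$T=1$ proves Theorem~\ref{t.main}. Finally,
\[
  \E\log X=-\tfrac12\sigma_\e^2+\psi(0),
  \qquad
  \Var\log X=2\phi_X'(0)=\sigma_\e^2+2\psi'(0),
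\]
and $\psi(0)-\psi(-1)\le\psi'(0)\le\psi(1)-\psi(0)$ by convexity. This gives
Corollary~\ref{c.main}.
\end{proof}

The convergence in \eqref{e.mgf} is uniform in $|\theta|\le c_0$. Taking
$T=1-\e^2$ thus also gives \cite[Theorem~1.3]{GT26}, in which $\theta$ may
depend on $\e$.

\subsection*{Outline of paper}
Section~\ref{s.prelim} collects the facts about the SHF and the moment bounds
that we need. Section~\ref{s.inverse} proves Proposition~\ref{p.moments}, and
Section~\ref{s.convex} proves Proposition~\ref{p.convex}. The moment bounds are
verified in Appendix~\ref{a.moments}. Appendix~\ref{a.chen} contains a proof of
Chen's theorem, so that the list in Section~\ref{s.properties} is all that we
take from the literature beyond textbook facts.

\section{Properties of the SHF, tools}\label{s.prelim}

\subsection{Properties of the SHF}\label{s.properties}
For Borel $f,g\ge0$, write
\[
  f\Ldot Z_{s,t}\Rdot g:=\int_{\R^4}f(x)\,Z_{s,t}(\d x,\d x')\,g(x').
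\]
Thus $X(s,t)=p(s)\Ldot Z_{0,t}\Rdot1$, where $p(s):=p(s,\cdot)$. We use four
standard properties.

\smallskip\noindent\textbf{(P1) Independence and mean}
\cite[Definition~1.2, Corollary~1.6]{Tsa24}.
The measures $Z_{s,t}$ over intervals with disjoint interiors are independent.
The law of $Z_{s,t}$ depends only on $t-s$, and
$\E Z_{s,t}(\d x,\d x')=p(t-s,x'-x)\,\d x\,\d x'$.

\smallskip\noindent\textbf{(P2) Chapman--Kolmogorov property}
\cite{CM24,Tsa24}.
For $0<t<r<T$ and Borel $f,g\ge0$,
\begin{equation}\label{e.gap}
\begin{split}
  &\E\big[f\Ldot Z_{0,T}\Rdot g\,\big|\,Z_{0,t},Z_{r,T}\big]\\
  &\qquad=\int_{\R^8}f(x)\,Z_{0,t}(\d x,\d x')\,p(r-t,y-x')\,
     Z_{r,T}(\d y,\d y')\,g(y').
\end{split}
\end{equation}
This is the identity $Z_{0,T}=Z_{0,t}\bullet Z_{t,r}\bullet Z_{r,T}$ with the
middle factor averaged out. The averaging is legitimate because the products
$\bullet$ are vague $L^2$ limits of mollified products. See also
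\cite[Proposition~2.1]{CT25}.

\smallskip\noindent\textbf{(P3) Moments}
\cite[Theorem~1.1]{GQT21}, \cite[Definition~1.2]{Tsa24}.
The second and third moments of $Z_{0,t}$ are given by the delta-Bose formula,
which is written out in Appendix~\ref{a.moments}.

\smallskip\noindent\textbf{(P4) Gaussian approximation}
\cite[Propositions~1.5 and~1.7]{Tsa24}, \cite[Theorem~1.6]{GQT21}.
Let $\zeta$ be white noise on $[0,t]\times\R^2$. Let $\mathbb W$ be Wiener
measure on $C([0,t],\R^2)$, with the starting point distributed by Lebesgue
measure. Fix a smooth, compactly supported probability density $\varphi$ on
$\R^2$. For a path $\gamma$, put
$h_\gamma(u,y):=\beta_\delta^{1/2}\delta^{-2}\varphi((\gamma(u)-y)/\delta)$. The
constants $\beta_\delta=\beta_\delta(\theta)>0$ can be chosen so that, for all
nonnegative $f,g\in C_c(\R^2)$, the variables
\begin{equation}\label{e.FK}
  X^\delta_{f,g}:=\int\mathbb W(\d\gamma)\,f(\gamma(0))\,g(\gamma(t))\,
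  \exp\big(\zeta(h_\gamma)-\tfrac12\|h_\gamma\|_2^2\big)
\end{equation}
remain bounded in $L^2$ and converge in law to $f\Ldot Z_{0,t}\Rdot g$ as
$\delta\to0$. Formula \eqref{e.FK} is the Feynman--Kac representation of the
mollified stochastic heat equation.

\smallskip
Both $\mathbb W$ and the law of $\zeta$ are invariant under $u\mapsto t-u$.
Hence (P4) and monotone convergence give the time reversal used in
Section~\ref{s.outline}.

\subsection{Moment bounds}
The moments in (P3) involve the functions
\begin{equation}
  \jfn(t):=\int_0^\infty\frac{t^{a-1}e^{\theta a}}{\Gamma(a)}\,\d a,
  \qquad
  J(t):=\int_0^t\jfn(u)\,\d u
  =\int_0^\infty\frac{t^{a}e^{\theta a}}{\Gamma(1+a)}\,\d a.
\end{equation}
The function $J$ is finite and increasing, and $J(1)\le c$. Since
$|1/\Gamma(1+a)-1|\le ca$ for $a\ge0$, we have $|J(t)-L^{-1}|\le cL^{-2}$
whenever $L:=\log t^{-1}-\theta>0$. In particular,
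\begin{equation}\label{e.J}
  \big|J(e^{-k^2})-k^{-2}\big|\le c\,k^{-4}
  \qquad\text{for all real }k\ge c.
\end{equation}
The next lemma is proven in Appendix~\ref{a.moments}.

\begin{lem}\label{l.moments}
Let $s,t>0$, $\xi:=X(s,t)-1$, and $\lambda:=\log((s+t)/s)$. Then
$\E\xi^2\le\lambda J(t)$. If moreover $\lambda\ge2$ and $\lambda J(t)\le1/16$,
then
\begin{equation}
  \E\xi^2\ge(\lambda-1)J(s),
  \qquad
  \E\xi^3\le192\,\big(\lambda J(t)\big)^2.
\end{equation}
\end{lem}

\section{Bounding the inverse moment}\label{s.inverse}

With the convention $1/0=\infty$, define
\[
  M(s):=\inf_{T\ge1-s}\E\,X(s,T)^{-1},\qquad s\in(0,1).
\]
Jensen's inequality gives $M(s)\ge1$. The following lemma compares $M$ at two
scales, and is the main step of the proof.

\begin{lem}\label{l.step}
Let $s,t>0$ and $\eta\in(0,1/2]$, and suppose that $s':=(s+t)/\eta^2<1$. With
$\xi:=X(s,t)-1$,
\begin{equation}\label{e.step}
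  M(s)\ge\big(1+\E\xi^2-\E\xi^3-24\eta\big)\,M(s').
\end{equation}
\end{lem}

\begin{proof}
Take $T\ge1-s$ and put $r:=t+(1-\eta)s'$. Then $s+r=(\eta^2+1-\eta)s'\le s'$, so
$T-r\ge1-s'>0$. We will average out the SHF on $[t,r]$.

By the Cauchy--Schwarz inequality,
$\frac{|y|^2}{s'}\le\frac{|y-x|^2}{(1-\eta)s'}+\frac{|x|^2}{\eta s'}$ for all
$x,y\in\R^2$. Therefore
\begin{equation}\label{e.kernel}
  p(r-t,y-x)\le w(x)\,p(s',y),
  \qquad
  w(x):=\frac{1}{1-\eta}\exp\Big(\frac{|x|^2}{2\eta s'}\Big)\ge1.
\end{equation}
Inserting this into \eqref{e.gap} yields
\[
  \E\big[X(s,T)\,\big|\,Z_{0,t},Z_{r,T}\big]\le Y\,Y',
  \qquad
  Y:=p(s)\Ldot Z_{0,t}\Rdot w,
  \quad
  Y':=p(s')\Ldot Z_{r,T}\Rdot1.
\]
By (P1), $Y$ and $Y'$ are independent, and $Y'$ has the law of $X(s',T-r)$. The
conditional Jensen inequality now gives
\begin{equation}\label{e.jensen}
  \E\,X(s,T)^{-1}\ge\E\,Y^{-1}\cdot\E\,(Y')^{-1}\ge\E\,Y^{-1}\cdot M(s').
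\end{equation}

It remains to bound $\E Y^{-1}$. Write $Y=1+\xi+D$, where
$D:=p(s)\Ldot Z_{0,t}\Rdot(w-1)\ge0$. By (P1) and a Gaussian integral,
\begin{equation}\label{e.D}
  \E D=\int_{\R^2}p(\eta^2s',x)\,w(x)\,\d x-1=\frac1{(1-\eta)^2}-1\le6\eta.
\end{equation}
We claim that
\begin{equation}\label{e.tangent}
  Y^{-1}\ge(1-\xi)(1+\xi^2)-4D.
\end{equation}
If $\xi\ge1$, the right side is nonpositive. If $\xi<1$, then $v:=1-\xi$ lies in
$(0,2]$, and $(1-vY)^2\ge0$ gives
\[
  Y^{-1}\ge2v-v^2Y=(1-\xi)(1+\xi^2)-v^2D.
\]
This proves \eqref{e.tangent}. Taking expectations, with $\E\xi=0$ and
\eqref{e.D}, we get $\E Y^{-1}\ge1+\E\xi^2-\E\xi^3-24\eta$. Substitute this into
\eqref{e.jensen} and take the infimum over $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.moments}]
The first bound in Lemma~\ref{l.moments} gives
$\E X^2\le1+J(1)\log(1+\e^{-2})$, which implies \eqref{e.second}.

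For \eqref{e.inverse}, set $s_k:=e^{-k^2}$ for real $k\ge k_0$, where
$k_0=k_0(c_0)$ is large. We apply Lemma~\ref{l.step} with
\[
  s=s_{k+1},\qquad s'=s_k,\qquad \eta=k^{-2},\qquad t=\eta^2s'-s.
\]
For these choices, $\lambda=\log((s+t)/s)=2k+1-4\log k$ lies in $[2,3k]$, and in
particular $t>0$. By \eqref{e.J},
\[
  J(s)\ge k^{-2}-ck^{-3},\qquad J(t)\le J(s_k)\le2k^{-2}.
\]
Hence $\lambda J(t)\le6/k\le1/16$, and Lemma~\ref{l.moments} gives
\[
  \E\xi^2\ge\frac2k-\frac{c\log k}{k^2},\qquad \E\xi^3\le\frac c{k^2}.
\]
After enlarging $k_0$, we conclude from \eqref{e.step} that
\begin{equation}\label{e.recursion}
  M(s_{k+1})\ge\Big(1+\frac2k-\frac{c\log k}{k^2}\Big)M(s_k)
  \ge\frac{(k+1)^2}{k^2}\,\exp\big(-ck^{-3/2}\big)\,M(s_k).
\end{equation}
Let $\kappa:=(\log\e^{-2})^{1/2}$, so that $s_\kappa=\e^2$. If $\kappa<k_0+1$,
then \eqref{e.inverse} follows from $M\ge1$. Otherwise, apply
\eqref{e.recursion} for $k=\kappa-1,\kappa-2,\ldots,k_*$, where
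$k_*\in[k_0,k_0+1)$. The ratios telescope, the sum of $k^{-3/2}$ is bounded, and
$M(s_{k_*})\ge1$. Thus
\[
  \E X^{-1}\ge M(\e^2)\ge c^{-1}\kappa^2\ge c^{-1}\log\e^{-1}.\qedhere
\]
\end{proof}

\section{Convexity}\label{s.convex}

As in \cite{LX26}, we start from a finite-dimensional statement and pass to the
limit. The statement is a case of \cite[Theorem~1]{Che23}, and is proven in
Appendix~\ref{a.chen}.

\begin{lem}[Chen]\label{l.chen}
Let $F:\R^d\to\R$ be smooth and convex, with bounded first and second
derivatives. Let $G$ be a standard Gaussian vector in $\R^d$, and $X:=e^{F(G)}$.
Then $\phi_X$ is convex on $\R$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{p.convex}]
Call a random variable $X$ \emph{admissible} if it is almost surely positive and
$\phi_X$ is finite and convex on $(-\infty,2]$. We first show that this property
passes to limits:
\begin{equation}\label{e.closure}
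\begin{gathered}
  \text{if the $X_m$ are admissible, $\sup\nolimits_m\E X_m^2<\infty$,
  $X_m\Rightarrow X$, and $\E X>0$,}\\
  \text{then $X$ is admissible.}
\end{gathered}
\end{equation}
Indeed, $\E X_m\to\E X>0$ by uniform integrability. For $q<0$, convexity gives
\[
  \phi_{X_m}(q)\ge(2-q)\,\phi_{X_m}(1)-(1-q)\,\phi_{X_m}(2),
\]
and the right side is bounded below in $m$. Hence $\sup_m\E X_m^q<\infty$ for
every $q<0$. It follows that $X>0$ almost surely, and that $\log X_m$ and
$X_m^q$ are uniformly integrable for each $q<2$. So $\phi_{X_m}\to\phi_X$
pointwise on $(-\infty,2)$, and $\phi_X$ is finite and convex there. Since
$\E X^2<\infty$ by Fatou's lemma, $\phi_X$ is left continuous at $2$. This
proves \eqref{e.closure}.

Take nonzero, nonnegative $f,g\in C_c(\R^2)$ and a small $\delta>0$. Fix an
orthonormal basis $(e_i)$ of $L^2([0,t]\times\R^2)$, and put
$G:=(\zeta(e_i))_{i\le d}$ and $a_\gamma:=(\langle h_\gamma,e_i\rangle)_{i\le d}$.
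By \eqref{e.FK}, $\E[X^\delta_{f,g}\,|\,G]=e^{F(G)}$, where
\[
  F(x):=\log\int\mathbb W(\d\gamma)\,f(\gamma(0))\,g(\gamma(t))\,
  \exp\big(x\cdot a_\gamma-\tfrac12|a_\gamma|^2\big).
\]
The vectors $a_\gamma$ are bounded, because $\|h_\gamma\|_2$ does not depend on
$\gamma$. The gradient and Hessian of $F$ are the mean and covariance of
$a_\gamma$ under a probability measure on paths. So $F$ satisfies the
assumptions of Lemma~\ref{l.chen}, and $e^{F(G)}$ is admissible.

Now apply \eqref{e.closure} three times. Letting $d\to\infty$, martingale
convergence in $L^2$ shows that $X^\delta_{f,g}$ is admissible. Letting
$\delta\to0$, (P4) shows that $f\Ldot Z_{0,t}\Rdot g$ is admissible. Finally,
let $f\uparrow p(s)$ and $g\uparrow1$. The second moments stay below
$\E X(s,t)^2$, which is finite by Lemma~\ref{l.moments}, so $X(s,t)$ is
admissible.
\end{proof}

\appendix

\section{Moments}\label{a.moments}

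We first spell out (P3). For $n=2,3$, the density of $\E Z_{0,t}^{\otimes n}$ is
a product of $n$ heat kernels plus a sum of nonnegative terms. There is one term
for each sequence $\alpha_1,\ldots,\alpha_m$ of two-element subsets of
$\{1,\ldots,n\}$ with $m\ge1$ and $\alpha_k\ne\alpha_{k+1}$. This term is an
integral over times $0<a_1<b_1<\cdots<a_m<b_m<t$ and points $y_k,y_k'\in\R^2$.
The two particles in $\alpha_k$ meet at $(a_k,y_k)$ and separate at
$(b_k,y_k')$, which contributes the factor
$4\pi\,\jfn(b_k-a_k)\,p(\frac{b_k-a_k}2,y_k'-y_k)$. Each stretch on which a
particle travels alone contributes a heat kernel.

Test this formula against $p(s)^{\otimes n}$ and $1$. The particles then start
from the origin at time $-s$, and their final heat kernels integrate to one. Set
$b_0=b_{-1}:=-s$ and $y'_0=y'_{-1}:=0$. For $n=2$, there is only one sequence.
For $n=3$, there are $3\cdot2^{m-1}$ sequences of length $m$. In each of them,
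one particle of $\alpha_k$ arrives from $(b_{k-1},y'_{k-1})$ and the other from
$(b_{k-2},y'_{k-2})$. This is because the particle missing from $\alpha_{k-1}$
belongs to $\alpha_{k-2}$ when $k\ge3$. Consequently,
\begin{equation}\label{e.formula}
  \E X(s,t)^2=1+I_1,
  \qquad
  \E X(s,t)^3=1+3\sum_{m\ge1}2^{m-1}I_m,
\end{equation}
where, with the integral taken over the times and points above,
\begin{equation}\label{e.Im}
  I_m:=\int\prod_{k=1}^m\Big[4\pi\,\jfn(b_k-a_k)\,
  p\big(\tfrac{b_k-a_k}2,y_k'-y_k\big)
  \prod_{i=1,2}p(a_k-b_{k-i},y_k-y'_{k-i})\Big].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l.moments}]
Since $\int p(u,y)^2\,\d y=1/4\pi u$,
\[
  \E\xi^2=I_1=\int_0^t\frac{J(t-a)}{s+a}\,\d a\le\lambda J(t).
\]
Assume from now on that $\lambda\ge2$, so that $t\ge2s$. Restricting the
integral to $a\le t/2$ gives
$\E\xi^2\ge J(t/2)\log\frac{s+t}{2s}\ge(\lambda-1)J(s)$.

For the third moment, bound each kernel with $i=2$ in \eqref{e.Im} by its
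supremum $1/(2\pi(a_k-b_{k-2}))$. The remaining heat kernels form a chain and
integrate to one. Put $u_k:=a_k-b_{k-1}$. Then $a_1-b_{-1}=u_1\in(s,s+t)$, and
for $k\ge2$ we have $u_k\in(0,t)$ and $a_k-b_{k-2}\ge u_k+u_{k-1}$. Integrating
each $b_k-a_k$ over $(0,t)$ therefore gives
\[
  I_m\le\big(2J(t)\big)^m\int_s^{s+t}\frac{\d u_1}{u_1}
  \int_{(0,t)^{m-1}}\prod_{k=2}^m\frac{\d u_k}{u_k+u_{k-1}}.
\]
Let $\rho(u):=((s+t)/u)^{1/\lambda}$. Since $1/\lambda\le1/2$,
\[
  \int_0^\infty\frac{\rho(v)}{u+v}\,\d v
  =\frac{\pi}{\sin(\pi/\lambda)}\,\rho(u)\le2\lambda\,\rho(u),
  \qquad
  \int_s^{s+t}\frac{\rho(u)}{u}\,\d u=(e-1)\lambda\le2\lambda.
\]
Insert the factor $\rho(u_m)\ge1$ into the bound on $I_m$ and integrate over
$u_m,\ldots,u_1$ in turn. The result is $I_m\le(4\lambda J(t))^m$. When
$\lambda J(t)\le1/16$, \eqref{e.formula} now yields
\[
  \E\xi^3=3\sum_{m\ge2}2^{m-1}I_m
  \le\frac32\sum_{m\ge2}\big(8\lambda J(t)\big)^m
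  \le192\,\big(\lambda J(t)\big)^2.\qedhere
\]
\end{proof}

\section{Gaussian convexity}\label{a.chen}

The following is the stochastic control argument of \cite{AC15,Che23}, which
rests on the variational formula of \cite{BD98}.

\begin{proof}[Proof of Lemma~\ref{l.chen}]
Let $B$ be a Brownian motion in $\R^d$ and fix $q\ne0$. The function
$V(t,x):=q^{-1}\log\E\,e^{qF(x+B_{1-t})}$ has bounded first and second
derivatives in $x$, and satisfies
\[
  \partial_tV+\tfrac12\Delta V+\tfrac q2|\nabla V|^2=0,
  \qquad V(1,\cdot)=F,\qquad V(0,0)=\phi_X(q).
\]
For a bounded, progressively measurable process $u$, let
$U_t:=B_t+\int_0^tu_r\,\d r$. It\^o's formula for $V(t,U_t)$ gives
\begin{equation}\label{e.control}
  \E\Big[F(U_1)-\frac1{2q}\int_0^1|u_t|^2\,\d t\Big]
  =\phi_X(q)-\frac1{2q}\,\E\int_0^1\big|u_t-q\nabla V(t,U_t)\big|^2\,\d t.
\end{equation}
The last term vanishes for one choice of $u$, because the equation
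$\d U_t=q\nabla V(t,U_t)\,\d t+\d B_t$ has a bounded Lipschitz drift and hence a
strong solution. So $\phi_X(q)$ is the maximum over $u$ of the left side of
\eqref{e.control} when $q>0$, and the minimum when $q<0$.

For $q>0$, substitute $u=qv$ to get
\[
  \phi_X(q)=\max_v\,\E\Big[F\Big(B_1+q\int_0^1v_t\,\d t\Big)
  -\frac q2\int_0^1|v_t|^2\,\d t\Big].
\]
This is a maximum of convex functions of $q$, so it is convex. For $q<0$, the
left side of \eqref{e.control} is jointly convex in $(u,q)$, because $F$ is
convex and so is $(u,q)\mapsto|u|^2/|q|$ on $\R^d\times(-\infty,0)$. Minimizing
over $u$ preserves convexity in $q$. Finally, $q\mapsto\log\E e^{qF(G)}$ is real
analytic on $\R$ and vanishes at $0$, so $\phi_X$ is smooth on $\R$. We have
shown that $\phi_X''\ge0$ away from $0$, and therefore $\phi_X$ is convex on
$\R$.
\end{proof}

\end{document}
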